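# Standard sheaves on Bruhat graphs are perverse: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makisumi proved that the standard and costandard sheaves on the Bruhat graph of $W/W_I$, for $|I|\le 1$, are perverse, so that mixed perverse sheaves form a graded highest weight category. We prove this directly from the definition of Braden–MacPherson sheaves, using four short exact sequences and an induction on length. The proof uses no Soergel bimodules, diagrammatics, convolution, duality or base change. It works for every parabolic subgroup, over any field, and under a weaker hypothesis on the representation.

## 1. Introduction

### Known results

Let $(W,S)$ be a Coxeter system with a reflection faithful representation over a field of characteristic $\ne2$, and let $I=\emptyset$ or $I=\{s\}$. The main theorem of Makisumi [M, Theorem 5.11] states that the standard and costandard sheaves $\Delta_w,\nabla_w$ on the Bruhat graph of $W/W_I$ are perverse, and that the category of constructible mixed perverse sheaves is graded highest weight. I know of two proofs.

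* Makisumi adapts the argument of Achar–Riche [AR] for flag varieties. He uses Fiebig's equivalence with Soergel bimodules [F2], extends it to singular Soergel bimodules, and proves base change for $W\to W/W_s$. He then transports convolution to the graph and obtains product and inversion formulas for the $\Delta_w$ and $\nabla_w$.
* Achar–Riche–Vay [ARV] treat $I=\emptyset$ without partial flag varieties. They work in the diagrammatic Hecke category and rely on the double leaves basis theorem. Their result passes to moment graphs through the equivalences with Soergel bimodules. It also covers realizations not considered here.

Related results on Rouquier complexes are due to Libedinsky–Williamson [LW] and Maltoni [Mal]. Patimo [P] treats finite $W_I$ and proves perversity when Soergel's conjecture holds.

### What is new

The whole proof below rests on one construction. From a sheaf $F$ and $s\in S$ we form a sheaf whose stalk at $z$ is
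$$\{(a,b)\in F^z\oplus F^{sz} : a \text{ and } b \text{ agree on the edge joining } z \text{ and } sz\}.$$
Its stalks and costalks can be computed by hand (§3). Perversity then follows by counting degrees (§4), and the rest is formal (§5). No functor has to be shown invertible or biadjoint, no braid relation is needed, and the parabolic case needs no separate argument. The only results quoted are elementary facts on the Bruhat order and generalities on t-structures.

The theorem obtained is also stronger than Makisumi's. It allows any $I\subseteq S$, even with $W_I$ infinite, whereas [M, §5.1] leaves general finite $W_I$ to future work. It allows characteristic 2 and does not require reflection faithfulness.

Several ideas are borrowed. The construction is a stalkwise form of Soergel's functor $R\otimes_{R^s}-$. Translation functors on moment graphs are due to Fiebig [F2]. Lanini [L] introduced left translation for modules over parabolic structure algebras, and Abe [A, §3] has similar costalk sequences for right translation on alcoves. The two-term complexes of §4 are Rouquier's [R], and the use of their one-sided t-exactness comes from [AR].

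## 2. Definitions and statement

**The representation.** Let $T\subset W$ be the set of reflections, $k$ a field, and $\mathfrak h$ a finite-dimensional representation of $W$ over $k$. We assume:

> **(H)** The fixed space of each $t\in T$ is a hyperplane $\ker\alpha_t$, and distinct reflections have distinct hyperplanes.

Reflection faithful representations satisfy (H). Indeed, if $t,t'$ have the same hyperplane, then $tt'$ fixes it and is not a reflection, so $tt'=1$. The dual of the real geometric representation also satisfies (H).

Let $R=\operatorname{Sym}(\mathfrak h^*)$, with $\mathfrak h^*$ in degree 2, and put $M\{n\}^i=M^{i+n}$. *Free* means graded free of finite rank. Since $(1-t)\mathfrak h^*=k\alpha_t$, the reflection $t$ negates $\alpha_t$ and acts trivially on $R/\alpha_t$. Also $s(\alpha_t)\in k^\times\alpha_{sts}$. The second half of (H) gives:
$$\alpha_{t'}\text{ acts injectively on }M/\alpha_tM\text{ if }M\text{ is free and }t'\ne t.\tag{1}$$

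**The graph.** Let $I\subseteq S$, and give $X=W/W_I$ the Bruhat order. Let $e$ be the trivial coset and $d_z$ the minimal length in the coset $z$. Draw an arrow $z\xrightarrow{t}tz$ whenever $t\in T$ and $z<tz$. Upward closed subsets of $X$ are called *open*, and their complements *closed*.

We use standard facts from [BB, Chapters 2 and 4]. The map $W\to X$ preserves order, the arrows generate the order, $d$ is strictly increasing, and each set $\{\le w\}$ is finite. Moreover:

* **(O1)** Every $w\ne e$ has the form $w=sv>v$ with $s\in S$. Whenever $sv>v$, we have $d_{sv}=d_v+1$, and $z\le v$ implies $sz\le sv$.
* **(O2)** If $s\in S$ and $z\xrightarrow{t}u$ is an arrow with $t\ne s$, then $sz\xrightarrow{sts}su$ is an arrow.

Fact (O2) holds because $s$ permutes the positive roots other than its own.

**Sheaves.** A *sheaf* $F$ consists of free $R$-modules $F^z$ for $z\in X$, almost all zero, and a degree 0 map $\rho_t:F^z\to F^u/\alpha_tF^u$ for each arrow $z\xrightarrow{t}u$. A morphism is a family of maps $F^z\to G^z$ commuting with the $\rho_t$. We call $F^z$ the *stalk* at $z$. The *costalk* $F_z\subseteq F^z$ is the joint kernel of the $\rho_t$ over all arrows leaving $z$.

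A *section* over $U\subseteq X$ is a family $(m_z\in F^z)_{z\in U}$ with $\rho_tm_z=m_u \bmod\alpha_t$ for all arrows $z\xrightarrow{t}u$ in $U$. A sheaf is *BMP* (Braden–MacPherson) if every element of a stalk, and every section over an open set, extends to a global section. This is the definition of [M, §2.3], with the edge modules omitted because they are determined by the stalks.

**Perversity.** Let $D$ be the bounded homotopy category of BMP sheaves. Define $D_c$ in the same way, after applying $k\otimes_R-$ to the graded Hom modules $\operatorname{Hom}^\bullet(F,G)$. In $D_c$, stalks and costalks are also understood to be tensored with $k$. Put $\langle1\rangle=\{-1\}[1]$.

Let $C$ be a bounded complex of free $R$-modules or of graded vector spaces. Write $C\le n$ if the cohomology of $k\otimes_RC$ lies in total (cohomological plus internal) degrees $\le n$. Define $C\ge n$ likewise. For complexes of sheaves with free costalks, put
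$$F\in D^{\le0}\iff F^z\le-d_z\ \text{ for all }z,\qquad F\in D^{\ge0}\iff F_z\ge-d_z\ \text{ for all }z,$$
and similarly in $D_c$. A complex satisfying both conditions is *perverse*.

The *standard* and *costandard* objects are characterized by natural isomorphisms
$$\operatorname{Hom}(\Delta_w,F)\cong\operatorname{Hom}(R\{d_w\},F_w),\qquad \operatorname{Hom}(F,\nabla_w)\cong\operatorname{Hom}(F^w,R\{d_w\}).\tag{2}$$
Here Hom is taken in homotopy categories, and $k$ replaces $R$ in the case of $D_c$.

These are the definitions of [M, §4]. Indeed, $z$ is closed in the open set $\{\ge z\}$, and there the left and right adjoints of extension by zero are visibly $F\mapsto F^z$ and $F\mapsto F_z$. So these functors are $i_z^*$ and $i_z^!$, and (2) says that $\Delta_w=i_{w!}R\{d_w\}$ and $\nabla_w=i_{w*}R\{d_w\}$. The degree conditions agree because the cohomology of $k\otimes_RC$ lists the generators of the minimal complex of $C$.

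**Highest weight categories** [AR, Definition A.1]. Consider a finite length $k$-linear abelian category with an automorphism $\langle1\rangle$, whose distinct simple objects are the $L_w\langle n\rangle$ for $w\in X$, $n\in\mathbb Z$. Given maps $\Delta_w\to L_w\to\nabla_w$, it is *graded highest weight* if:

* **(HW1)** $\operatorname{End}(L_w)=k$.
* **(HW2)** The kernel of $\Delta_w\to L_w$ and the cokernel of $L_w\to\nabla_w$ have only composition factors $L_z\langle n\rangle$ with $z<w$.
* **(HW3)** If $w$ is maximal in a closed set $Z$, these two maps are a projective cover and an injective hull in the Serre subcategory generated by the $L_z\langle n\rangle$ with $z\in Z$.
* **(HW4)** $\operatorname{Ext}^2(\Delta_z,\nabla_w\langle n\rangle)=0$ for all $z,w,n$.

> **Theorem.** Assume (H), and let $I\subseteq S$ be arbitrary.
>
> 1. The costalks of every BMP sheaf on $X$ are free.
> 2. The objects $\Delta_w$ and $\nabla_w$ exist and are perverse, in both $D$ and $D_c$.
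> 3. The pair $(D_c^{\le0},D_c^{\ge0})$ is a t-structure. Its heart is graded highest weight, with standard objects $\Delta_w\langle n\rangle$ and costandard objects $\nabla_w\langle n\rangle$.

## 3. Four exact sequences

Fix $s\in S$ and put $\alpha=\alpha_s$. Write ${}^sM$ for the module $M$ with its $R$-action twisted by $s$. The letters $x,y$ always denote an orbit of $s$, with $x\le y=sx$. The case $x=y$ occurs only when $I\neq\emptyset$.

Let $F$ be a BMP sheaf. If $x<y$, say that $a\in F^y$ and $b\in F^x$ *agree* when $\rho_sb=a\bmod\alpha$. If $x=y$, say that they agree when $a\equiv b\bmod\alpha$. For $z\in\{x,y\}$, define
$$N^z=\{(a,b)\in F^z\oplus{}^sF^{sz}: a\text{ and }b\text{ agree}\}.$$
Since $s$ acts trivially on $R/\alpha$, this is the kernel of an $R$-linear map $F^z\oplus{}^sF^{sz}\to F^y/\alpha F^y$. Put
$$\varepsilon(a,b)=a,\qquad \eta(a)=(\alpha a,0),\qquad \sigma(a,b)=(b,a).$$
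The map $\sigma:N^z\to N^{sz}$ is an $s$-semilinear bijection. Note that $\alpha\cdot(a,b)=(\alpha a,-\alpha b)$.

**Proposition.** *The $N^z$ are the stalks of a BMP sheaf $N$, which is an additive functor of $F$. The maps $\eta:F\{-2\}\to N$ and $\varepsilon:N\to F$ are natural morphisms. There are natural exact sequences*
$$0\to F^y\{-2\}\xrightarrow{\eta}N^y\to{}^sF^x\to0,\tag{A}$$
$$0\to{}^sF^y\{-2\}\to N^x\xrightarrow{\varepsilon}F^x\to0,\tag{B}$$
*and, if $x<y$,*
$$0\to{}^sF_x\to N_y\xrightarrow{\varepsilon}F_y\to0,\tag{C}$$
$$0\to F_x\{-2\}\xrightarrow{\eta}N_x\to{}^sF_y\{-2\}\to0.\tag{D}$$
*If $x=y$, then (A) and (B) also hold with costalks in place of stalks.*

*Proof.* **Step 1: stalks.** Sequence (A) is immediate from the definition, and $\sigma$ turns it into (B). In particular, each $N^z$ is free.

For a global section $m$ of $F$, put $\widetilde m_z=(m_z,m_{sz})\in N^z$. Call a family *special* if it has the form $\widetilde m+\eta m'$ with $m,m'$ global sections of $F$. Every element of $N^z$ is the value of a special family. For $z=y$ this follows from (A). For $z=x$ it follows from (B), since $\widetilde{\alpha m}-\eta m$ has value $(0,\alpha m_y)$ at $x$.

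**Step 2: arrows.** For an arrow $x\xrightarrow{s}y$, define $\rho_s=\sigma\bmod\alpha N^y$. This map is $R$-linear. Special families satisfy the section condition along this arrow, because
$$\sigma\widetilde m_x=\widetilde m_y,\qquad \eta m_y-\sigma\eta m_x=\alpha\cdot\widetilde m_y.$$

For an arrow $z\xrightarrow{t}u$ with $t\ne s$, fact (O2) provides a map
$$\rho_t\oplus\rho_{sts}:N^z\longrightarrow(F^u\oplus{}^sF^{su})/\alpha_t.$$
By (1) and the description of $N^u$ as a kernel, $N^u/\alpha_tN^u$ injects into the target. The map sends the value at $z$ of a special family to the class of its value at $u$. By Step 1 it therefore lands in $N^u/\alpha_tN^u$, and we take it as the map $\rho_t$ of $N$.

Thus $N$ is a sheaf, and the special families are global sections whose values exhaust every stalk. It follows that $\eta$ and $\varepsilon$ are morphisms, since $\eta$ sends global sections to sections and $\varepsilon$ sends special sections to sections. For the same reason, a morphism $\varphi$ of BMP sheaves induces a morphism $\varphi\oplus\varphi$.

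**Step 3: costalks.** Put $h(z)=d_z+d_{sz}$. This function is constant on orbits of $s$, and by (O2) it increases strictly along arrows not labelled $s$. Fix an orbit $\{x,y\}$ and let $U=\{z:h(z)\ge h(x)\}$. Then $U$ is open and $s$-stable. No arrow in $U$ ends in $\{x,y\}$, except $x\xrightarrow{s}y$ when $x<y$.

Let $K^z\subseteq F^z$ be the joint kernel of the $\rho_t$ with $t\ne s$. By Step 2, the corresponding kernel for $N$ is
$$J^z=N^z\cap(K^z\oplus{}^sK^{sz}).$$
No arrow labelled $s$ leaves $y$, so $F_y=K^y$ and $N_y=J^y$. By (1), $\alpha a\in K^z$ implies $a\in K^z$.

If $x=y$, we obtain $N_x=\{(b+\alpha c,b):b,c\in F_x\}$. This gives (A) and (B) for costalks.

Let $x<y$. The kernel of $\varepsilon:N_y\to F_y$ is $\{(0,b):b\in F_x\}$. Given $a\in F_y$, extend it by zero to a section over the open set $U\setminus\{x\}$, and then to a global section $m$. Then $m_x\in K^x$, so $(a,m_x)\in N_y$. This proves (C). Finally,
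$$N_x=J^x\cap\alpha N^x=\alpha J^x=\alpha\cdot\sigma(N_y),$$
so the semilinear bijection $\alpha\sigma:N_y\to N_x$ turns (C) into (D).

**Step 4: extending sections.** Call the pair $(h(z),d_z)$ the *height* of $z$, and order heights lexicographically. Height increases strictly along arrows.

*Claim.* Every $n\in N_z$ is the value at $z$ of a special section that vanishes at all other vertices of equal or greater height.

Let $\{x,y\}$ be the orbit of $z$, with $U$ as in Step 3. A section of $F$ over $\{x,y\}$ with values in $K^x$ and $K^y$ extends by zero to $U$, and then to $X$. Choose $m,m'$ below in this way. Then the special sections built from them vanish on $U\setminus\{x,y\}$.

* If $x=y$ and $n=(b+\alpha c,b)$, take $\widetilde m+\eta m'$, where $m_x=b$ and $m'_x=c$.
* If $z=y>x$ and $n=(a,b)$, take $\widetilde m$, where $(m_y,m_x)=(a,b)$.
* If $z=x<y$, then $n=(\alpha b,-\alpha a)$ with $(a,b)\in N_y$. Take $\eta m-\widetilde{m'}$, where $(m_y,m_x)=(a,b)$ and $(m'_y,m'_x)=(\alpha a,0)$. Its value is $n$ at $x$ and $0$ at $y$.

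This proves the claim. Now take a nonzero section of $N$ over an open set, and a vertex $z$ of greatest height in its support. Its value at $z$ lies in $N_z$. Subtract the global section given by the claim, and repeat. Since $N$ has finite support, we reach zero. So the section extends globally, and $N$ is BMP. ∎

## 4. Perversity

By the Proposition, if $F$ has free costalks then so does $N$. For a bounded complex $F$ of BMP sheaves with free costalks, form the total complexes
$$\Psi_sF=[\,N\xrightarrow{\varepsilon}F\,]\{1\},\qquad \Phi_sF=[\,F\{-2\}\xrightarrow{\eta}N\,]\{1\},$$
with $N$ in column 0.

Sequences (A)–(D) consist of free modules, so they stay exact under $k\otimes_R-$. This operation also erases the twist by $s$. We obtain the table below, in which $x<y=sx$. After applying $k\otimes_R-$, each stalk or costalk is quasi-isomorphic to an iterated extension of the complexes listed.

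| | at $x$ | at $y$ | at $z=sz$ |
|---|---|---|---|
| stalk of $\Psi_sF$ | $F^y\{-1\}$ | $F^x\{1\},\ F^y\{-1\},\ F^y\langle-1\rangle$ | $F^z\{-1\}$ |
| costalk of $\Psi_sF$ | $F_y\{-1\},\ F_x\{-1\},\ F_x\langle-1\rangle$ | $F_x\{1\}$ | $F_z\{-1\}$ |
| stalk of $\Phi_sF$ | $F^y\{-1\},\ F^x\{1\},\ F^x\langle1\rangle$ | $F^x\{1\}$ | $F^z\{1\}$ |
| costalk of $\Phi_sF$ | $F_y\{-1\}$ | $F_x\{1\},\ F_y\{1\},\ F_y\langle1\rangle$ | $F_z\{1\}$ |

An entry with one term is the kernel of a surjective $\varepsilon$ or the cokernel of an injective $\eta$. An entry with three terms lists the two pieces of the column $N$, followed by the column $F$.

The shift $\{1\}$ lowers total degree by one, $\langle1\rangle$ preserves it, and $d_y=d_x+1$. So rows 2 and 3 show that
$$\Psi_s\text{ preserves }D^{\ge0},\qquad\Phi_s\text{ preserves }D^{\le0}.\tag{3}$$

Let $\Delta_e=\nabla_e$ be the BMP sheaf with stalk $R$ at $e$ and zero elsewhere. For $w\ne e$, choose $s$ with $w=sv>v$, and define
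$$\Delta_w=\Psi_s\Delta_v,\qquad\nabla_w=\Phi_s\nabla_v.$$
We check in §5 that these complexes satisfy (2). Induction on $d_w$ gives three properties.

* **(P1)** *The terms of $\Delta_w$ and $\nabla_w$ vanish outside $\{\le w\}$. The stalk at $w$, which equals the costalk, is $R\{d_w\}$ in cohomological degree 0.* This follows from (O1) and (A).
* **(P2)** *For $z\ne w$, the complexes $(\Delta_w)^z$ and $(\nabla_w)_z$ are contractible.* Indeed, in rows 1 and 4 the vertex $v$ contributes only to the entry at $w$. Moreover, a bounded complex of free modules is contractible if it becomes acyclic under $k\otimes_R-$.
* **(P3)** *$\Delta_w\in D^{\ge0}$ and $\nabla_w\in D^{\le0}$.* This follows from (3).

By (P1) and (P2), we also have $\Delta_w\in D^{\le0}$ and $\nabla_w\in D^{\ge0}$. **Hence $\Delta_w$ and $\nabla_w$ are perverse.** So are their images in $D_c$, where the conditions are the same.

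## 5. Formal consequences

The following lemma is well known; compare [F1, §5], [M, §3.1] and [A, §2.2].

**Lemma.** *Let $F,G$ be BMP sheaves. Let $H_n\subseteq\operatorname{Hom}^\bullet(F,G)$ consist of the morphisms vanishing at all $z$ with $d_z>n$. Then evaluation gives a natural isomorphism*
$$H_n/H_{n-1}\cong\bigoplus_{d_z=n}\operatorname{Hom}_R^\bullet(F^z,G_z).$$

*Proof.* The map is clearly well defined and injective. A homogeneous element on the right, extended by zero, is a morphism $\varphi$ over the open set $\{d\ge n\}$. We extend it to each $z$ with $d_z=n-1$, and continue downwards in the same way.

For each vector $f$ in a homogeneous basis of $F^z$, choose a homogeneous global section $m$ with $m_z=f$. Extend $\varphi(m)$ from $\{d\ge n\}$ to a global section $m'$ of $G$ of the same degree, and put $\varphi(f)=m'_z$. Since $m$ and $m'$ are sections, this is compatible with all arrows leaving $z$. ∎

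### Proof of part 1

Summands of BMP sheaves are BMP, so we may assume $F$ is indecomposable. Then $\operatorname{End}(F)$ is a finite-dimensional local algebra. Choose $w$ with $F^w\ne0$ and $d_w$ maximal, so that $F_w=F^w$.

Let $B$ be the degree 0 term of $\Delta_w$, shifted so that $B_w=B^w$ is a direct summand of $F^w$. By the Lemma, the projection and the inclusion at $w$ extend to morphisms $F\to B\to F$. The composite is not nilpotent, hence is invertible. So $F$ is a summand of $B$, whose costalks are free. ∎

### Proof of part 2

By part 1 the quotients in the Lemma are free, so the filtration survives $k\otimes_R-$. Thus, in both $D$ and $D_c$:
$$\text{the Hom complex of }F\text{ and }G\text{ has a finite filtration with pieces }\operatorname{Hom}^\bullet(F^z,G_z).\tag{4}$$
If $F=\Delta_w$ or $G=\nabla_w$, the pieces with $z\ne w$ are contractible by (P2). By (P1), evaluation at $w$ therefore gives the isomorphisms (2). So the perverse complexes of §4 are the standard and costandard objects. ∎

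### Proof of part 3

This is the usual argument of [BGS, §3.3] and [AR, §3]; see [BoB] for a general ungraded version. We use two facts from [BBD].

* *Gluing* (§1.4, especially 1.4.10 and 1.4.26). Let a triangulated functor $j^*:\mathcal D\to\mathcal D''$ have fully faithful left and right adjoints $j_!$ and $j_*$. Put $i^*F=\operatorname{cone}(j_!j^*F\to F)$ and $i^!F=\operatorname{cone}(F\to j_*j^*F)[-1]$. Given t-structures on $\mathcal D''$ and $\ker j^*$, the conditions "$j^*F,i^*F\le0$" and "$j^*F,i^!F\ge0$" define a t-structure on $\mathcal D$. The simple objects of its heart are those of the heart of $\ker j^*$, together with the objects $j_{!*}M=\operatorname{im}(H^0j_!M\to H^0j_*M)$ for $M$ simple.
* In the heart of a t-structure, $\operatorname{Ext}^2(F,G)$ embeds in $\operatorname{Hom}(F,G[2])$ (3.1.17).

**The t-structure.** For a finite closed set $Z$, let $D_Z\subseteq D_c$ consist of the objects isomorphic to complexes whose terms vanish outside $Z$. Let $w\in Z$ be maximal, and put $Z'=Z\setminus\{w\}$. On $D_Z$ the stalk and costalk at $w$ coincide; call this functor $j^*$. By (2) and (P1), it has the fully faithful adjoints
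$$j_!M=M\{-d_w\}\otimes_k\Delta_w,\qquad j_*M=M\{-d_w\}\otimes_k\nabla_w.$$

Any $F\in D_c$ whose stalks outside $Z$ are acyclic lies in $D_Z$. If $Z$ is empty, this holds because (4) gives $\operatorname{End}(F)=0$. Otherwise (2) gives a map $F\to j_*(F^w)$ whose cone has acyclic stalks outside $Z'$, and we conclude by induction on $|Z|$. In particular, $\ker j^*=D_{Z'}$.

By (P2), on $Z'$ the object $i^*F$ has the same stalks as $F$, and $i^!F$ has the same costalks. Give the target of $j^*$ the t-structure whose heart is the semisimple category of objects in total degree $-d_w$. By gluing and induction, the conditions of §2 define a t-structure on each $D_Z$, and hence on their union $D_c$. Let $P_Z$ be the heart of $D_Z$. The functor $j^*$ is exact on $P_Z$, with kernel the Serre subcategory $P_{Z'}$.

**Simple objects and finite length.** By part 2, $j_!$ and $j_*$ preserve the hearts. The simple objects are therefore the twists of the objects $L_w=\operatorname{im}(\Delta_w\to\nabla_w)$.

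For $F\in P_Z$, let $A=\operatorname{im}(j_!j^*F\to F)$ and $A'=\ker(A\to j_*j^*F)$. Then $A'$ and $F/A$ lie in $P_{Z'}$, while $A/A'=j_{!*}j^*F$ is a finite sum of twists of $L_w$. By induction, $F$ has finite length.

**The axioms.** By (2), (P1) and (P2),
$$\operatorname{Hom}(\Delta_z,\nabla_w\langle n\rangle[m])=\begin{cases}k&\text{if }z=w\text{ and }n=m=0,\\0&\text{otherwise.}\end{cases}$$
This gives (HW4). It also gives (HW1), since $\operatorname{End}(L_w)$ embeds in $\operatorname{Hom}(\Delta_w,\nabla_w)$.

For (HW2), take $Z=\{\le w\}$ and note that $j^*$ kills the kernel and the cokernel in question.

For (HW3), we may assume $Z$ is finite, since any closed set is a directed union of finite ones. The functor $j^*$ is exact on $P_Z$ and takes values in a semisimple category. By adjunction, $\Delta_w$ is projective and $\nabla_w$ is injective in $P_Z$. Both have endomorphism ring $k$, so they are the projective cover and the injective hull of $L_w$. ∎
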